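\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CO}{\mathcal O}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CK}{\mathcal K}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\RM}{\mathrm M}
\newcommand{\BP}{\mathbb P}
\newcommand{\BD}{\mathbb D}
\newcommand{\bG}{\boldsymbol\Gamma}
\newcommand{\bL}{\boldsymbol\Lambda}
\newcommand{\bF}{\mathbf F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\OGr}{\mathrm{OGr}}
\newcommand{\St}{\mathrm{St}}
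\newcommand{\spin}{\mathrm{spin}}
\newcommand{\fl}{\mathrm{flat}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\Kra}{\mathrm{Kra}}
\newcommand{\tp}{\mathsf T}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Topological flatness of ramified unitary splitting models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F/F_0$ be a ramified quadratic extension of complete discretely valued fields of odd residue characteristic. For any vertex lattice and any signature, we impose a spin condition on the associated unitary splitting model and prove that the result is topologically flat. It is flat in signature $(1,n-1)$, and in every signature at almost $\pi$-modular level. In signature $(n-1,1)$, we show that one explicit condition cuts out the flat Pappas--Rapoport splitting model at any parahoric level. This answers two questions of He--Luo--Shi.
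\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{}
Splitting models were introduced by Pappas and Rapoport \cite{PR05} to study Shimura varieties at ramified primes. They refine the local models of Rapoport--Zink \cite{RZ} by a flag inside the Hodge filtration. For Weil restrictions of general linear and symplectic groups, the resulting moduli spaces are flat. For ramified unitary groups they need not be flat, and one would like to know which further conditions single out the closure of the generic fiber.

Let $F/F_0$ be a ramified quadratic extension of complete discretely valued fields, with perfect residue field $k$ of characteristic $p>2$. Let $\CO=\CO_F$, and fix a uniformizer $\pi$ of $F$ with $\pi^2\in F_0$. Let $(V,\varphi)$ be a non-degenerate hermitian space of dimension $n$, and put $\pair{x,y}=\frac12\mathrm{Tr}_{F/F_0}(\pi^{-1}\varphi(x,y))$. Let $\Lambda\subset V$ be a \emph{vertex lattice}: its dual $\Lambda^\sharp$ satisfies $\pi\Lambda^\sharp\subset\Lambda\subset\Lambda^\sharp$. Write
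\[ \dim_k\Lambda^\sharp/\Lambda=2\ell,\qquad N=n-2\ell. \]
Let $\iota\colon\Lambda\to\Lambda^\sharp$ be the inclusion and $\iota'\colon\Lambda^\sharp\to\Lambda$ be multiplication by $\pi$. For an $\CO$-algebra $R$, put $\Lambda_R=\Lambda\otimes_{\CO_{F_0}}R$. On this module we write $\Pi$ for $\pi\otimes1$ and $\pi$ for $1\otimes\pi$. The orthogonal complement of $\CF\subset\Lambda_R$ is denoted by $\CF^\perp\subset\Lambda^\sharp_R$.

\begin{defn}[{cf.\ \cite{Ri,ZZ2}}]
Let $r+s=n$ with $r,s\geq0$. The \emph{splitting model} $\RM=\RM_\Lambda(r,s)$ is the projective $\CO$-scheme classifying subbundles $\CG\subset\CF\subset\Lambda_R$ of ranks $s$ and $n$ such that
\begin{itemize}
\item[S1.] $(\Pi-\pi)\CG=0$ and $(\Pi+\pi)\CF\subset\CG$;
\item[S2.] $\iota(\CF)\subset\CF^\perp$ and $\iota'(\CF^\perp)\subset\CF$.
\end{itemize}
\end{defn}

We do not assume $s\leq r$. The generic fiber of $\RM$ is a Grassmannian of dimension $rs$. Let $\RM^\fl$ be its schematic closure.

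If $\ell=0$, then $\RM$ is flat, by Kr\"amer \cite{Kr} for $s=1$ and by Bijakowski--Hernandez \cite{BH} in general. If $N=0$, then $\RM^\fl$ is cut out by a parity condition, by Zachos--Zhao \cite{ZZ1} and Bijakowski--Zachos--Zhao \cite{BZZ}. At the other levels, the known flatness results concern $s=1$; see Richarz \cite{Ri} for $N=1$ and Zachos--Zhao \cite{ZZ2} for $N\geq3$.

The original definition in \cite{PR05} puts a flag on every lattice of a lattice chain. He, Luo and Shi \cite{HLS} studied that model for the chain generated by $\Lambda$ and $\Lambda^\sharp$, in signature $(n-1,1)$. They showed that it is not flat in general, and that its flat closure is semi-stable. They also observed that $\RM_\Lambda(1,n-1)$ is not flat in general, and they raised the following questions.

\begin{problem}[{\cite[\S1.6]{HLS}}]\label{problem}\leavevmode
\begin{enumerate}
\item Explain geometrically why $\RM_\Lambda(1,n-1)$ fails to be flat, and find a moduli interpretation of the flat model.
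\item Find a moduli interpretation of the flat closure of the Pappas--Rapoport splitting model of signature $(n-1,1)$.
\end{enumerate}
\end{problem}

We solve both parts, the second at every parahoric level. We also solve the first part topologically in every signature.

\subsection{Main results}
For $i\geq0$, put $\mathsf L_i=(\wedge^s\Lambda_\CO)^{\otimes i}\otimes\wedge^n\Lambda_\CO$. Let $\mathsf W_i\subset\mathsf L_i\otimes F$ be the span of the lines $(\det\CG)^{\otimes i}\otimes\det\CF$ for $(\CG,\CF)\in\RM(F)$. It is the subrepresentation of $\mathrm U(V)_F\simeq\mathrm{GL}_n$ generated by any one of these lines.

\begin{defn}\label{defn-spin}
The \emph{spin splitting model} $\RM^\spin\subset\RM$ is the closed subscheme on which $(\det\CG)^{\otimes i}\otimes\det\CF$ lies in $(\mathsf W_i\cap\mathsf L_i)\otimes_\CO R$ for all $i\geq 0$.
\end{defn}

This imitates the spin condition of Pappas--Rapoport \cite[\S7]{PR09} and its strengthening by Smithling \cite{Sm}, but it involves $\CG$ as well as $\CF$. Below, $\CF[\Pi]$ denotes the kernel of $\Pi$ on $\CF$.

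\begin{thm}\label{thm-top}
For every vertex lattice and every signature, $\RM^\spin$ is topologically flat over $\CO$. More precisely, the following are equivalent for $x=(\CG,\CF)\in\RM(\bar k)$.
\begin{enumerate}
\item[(a)] $x$ lies in $\RM^\fl$.
\item[(b)] $x$ lies in $\RM^\spin$.
\item[(c)] $\dim\Pi\CF\equiv r\pmod 2$, or $\CF[\Pi]\neq\CG+\iota'(\CF^\perp[\Pi])$.
\end{enumerate}
\end{thm}

The next result describes the special fiber. Put $\nu(c,e)=s-N+c-e$.

\begin{thm}\label{thm-comp}\leavevmode
\begin{enumerate}
\item The scheme $\RM_{\bar k}$ is generically smooth and of pure dimension $rs$. It has one irreducible component for each pair of integers $(c,e)$ with
\[ 0\leq c\leq N/2,\qquad 0\leq e\leq\ell,\qquad c+e\leq\min\{r,s\}, \]
except that it has two when $2c=N>0$.
\item A component of type $(c,e)$ lies in $\RM^\fl$ if and only if $\nu(c,e)$ is not a positive odd integer. In that case $\RM$ is smooth over $\CO$ at its generic point.
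\item $\RM$ is topologically flat if and only if $\ell=0$, or $r=0$, or $s\leq\lceil N/2\rceil$.
\end{enumerate}
\end{thm}

In two cases we also determine the scheme structure.

\begin{thm}\label{thm-flat}\leavevmode
\begin{enumerate}
\item If $(r,s)=(1,n-1)$, then $\RM^\spin$ is flat and semi-stable. It is the blow-up of $\BP^{n-1}_\CO$ along a smooth quadric of dimension $N-2$ in the special fiber (empty if $N\leq1$).
\item If $N=1$, then in every signature $\RM^\spin$ is flat, normal and Cohen--Macaulay, with reduced special fiber.
\end{enumerate}
\end{thm}

Now let $\Lambda_1\subsetneq\dots\subsetneq\Lambda_m$ be vertex lattices. They give a cycle of maps
\begin{equation}\label{cycle}
\Lambda_1\to\dots\to\Lambda_m\xrightarrow{\iota}\Lambda_m^\sharp\to\dots\to\Lambda_1^\sharp\xrightarrow{\iota'}\Lambda_1,
\end{equation}
and every self-dual periodic lattice chain arises in this way. Let $\RM^\Kra$ be the Pappas--Rapoport splitting model of signature $(n-1,1)$ for this chain. It classifies subbundles $\CF_j\subset\Lambda_{j,R}$ of rank $n$, with lines $\CG_j\subset\CF_j$ and $\CG_j^\sharp\subset\CF_j^\perp$, such that these $2m$ flags satisfy S1 and are respected by the maps in \eqref{cycle}.

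For a pair $(\CG^\sharp,\CF)$ attached to a vertex lattice $\Lambda$, consider the following condition, imposed after every base change.
\begin{itemize}
\item[S3.] If $\gamma\in\Lambda^\sharp_R$ and $\beta\in(\Pi-\pi)\Lambda_R$ satisfy $(\Pi+\pi)\gamma\in\CG^\sharp$ and $\pair{\beta,\gamma}=1$, then
\[ 2\iota'(\gamma)-\pair{\iota'(\gamma),\gamma}\,\beta\in\CF. \]
\end{itemize}

\begin{thm}\label{thm-para}
For any chain \eqref{cycle}, the flat closure of $\RM^\Kra$ represents the subfunctor on which $(\CG_1^\sharp,\CF_1)$ satisfies \textup{S3}. It is a local complete intersection.
\end{thm}

\begin{remark}\leavevmode
\begin{enumerate}
\item For $m=1$, Theorem \ref{thm-para} is a moduli description of the semi-stable model of \cite{HLS}. Condition S3 also describes the model in Theorem \ref{thm-flat} (1); see \S\ref{subsec-r1}.
\item All these conditions are invariant under automorphisms of the polarized lattice chain. They therefore pass to Shimura varieties and Rapoport--Zink spaces through the local model diagram.
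\item We do not prove that $\RM^\spin$ is flat in general. By Theorem \ref{thm-top}, it would suffice to show that its special fiber is reduced.
\end{enumerate}
\end{remark}

\subsection{}
We outline the proofs. To $\CG$ we attach a quadratic bundle $T$ of rank $2s+N$, with a skew-adjoint operator $u$ and an isotropic subbundle $B$ of rank $s$ on which $u=-\pi$. Choosing $\CF$ amounts to choosing a second isotropic subbundle $A$, on which $u=\pi$. The construction lifts the lattices to $R[t]$, as in Pappas--Zhu \cite{PZ}, and lets $t$ act on a finite quotient, as in Lusztig \cite{Lu}. It shows that $\RM$ is smoothly equivalent to a deformation of the Steinberg variety of an orthogonal Grassmannian.

A Steinberg variety is a union of conormal bundles \cite[\S3.3]{CG}, and this yields the components in Theorem \ref{thm-comp}. We then lift explicit representatives to the generic fiber, as was done for local models by G\"ortz \cite{Go} and, at maximal orthogonal level, by Yang \cite{Ya}. Our representatives are orthogonal sums of small blocks. The failure of flatness comes from one block: a hyperbolic plane in which $A$ and $B$ are the same isotropic line, although they must be different lines on the generic fiber. A skew-symmetric matrix of odd size turns this obstruction into a linear relation among Pl\"ucker coordinates, which the spin condition detects.

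For Theorem \ref{thm-para}, we first treat a single vertex lattice. A dimension count then shows that no condition is needed at the other vertices.

\subsection{Organization}
In \S\ref{sec-steinberg}, we relate splitting models to Steinberg varieties. In \S\ref{sec-top}, we decide which points lift, and prove Theorems \ref{thm-top} and \ref{thm-comp}. In \S\ref{sec-flat}, we prove Theorems \ref{thm-flat} and \ref{thm-para}.

\subsection{Notation}
A subbundle is a locally direct summand. Hermitian forms are conjugate-linear in the first variable. For an $\CO$-scheme $X$, we write $X^\fl$ for the schematic closure of the generic fiber; its formation commutes with flat base change. We call a point of the special fiber \emph{liftable} if it lies in $X^\fl$. For a non-degenerate quadratic bundle $T$, we identify $\wedge^2T$ with $\mathfrak{so}(T)$ by
\[ (x\wedge y)(v)=(y,v)x-(x,v)y. \]

\section{Splitting models and Steinberg varieties}\label{sec-steinberg}
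\subsection{Lattices over $R[t]$}\label{subsec-lattices}
Let $\RM^\sharp=\RM^\sharp_\Lambda(r,s)$ be the variant of $\RM$ in which the subbundle of rank $s$ lies in $\CF^\perp$, and S1 is imposed on the resulting flag in $\Lambda_R^\sharp$. We treat the two models together:
\begin{itemize}
\item[(O)] for $\RM$, put $\Gamma=\Lambda^\sharp$, with the form $\pi\varphi$;
\item[(S)] for $\RM^\sharp$, put $\Gamma=\Lambda$, with the form $\varphi$.
\end{itemize}
The dual $\Gamma^\vee$ is $\pi^{-1}\Lambda\simeq\Lambda$ in case (O), and $\Lambda^\sharp$ in case (S). In both cases the model classifies $\CF_\Gamma\subset\Gamma_R$ together with $\CG\subset\CF_\Gamma^\perp\subset\Gamma^\vee_R$. It maps to the Grassmannian $\Gr$ of rank $s$ subbundles $\CG$ of $(\Pi+\pi)\Gamma^\vee_R=\ker(\Pi-\pi)$.

By \cite{Ja}, $\Gamma$ has a basis with Gram matrix $H(\pi)$, where
\[ H(t)=\begin{pmatrix}tH_1&\\&H_0\end{pmatrix} \]
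and $H_0,H_1$ are invertible over $\CO_{F_0}$. In case (O), $H_1$ is symmetric of size $N$ and $H_0$ is alternating of size $2\ell$. In case (S) it is the other way round.

Put $\bG=R[t]^n\subset R((t^{-1}))^n$. Let $(x,y)$ be the coefficient of $t^{-1}$ in $x(-t)^\tp H(t)y(t)$. This pairing is symmetric in case (O) and alternating in case (S), and $t$ is skew-adjoint. A \emph{lattice} is an $R[t]$-module $L$ such that $f\bG\subset L\subset f^{-1}\bG$ for some monic $f$, with $f^{-1}\bG/L$ projective over $R$. Its orthogonal complement $L^\vee$ is a lattice. For $L_1\subset L_2$, the pairing identifies $L_1^\vee/L_2^\vee$ with the dual of $L_2/L_1$.

Put $q=t^2-\pi^2$. Then $\Gamma_R=\bG/q\bG$ and $\Gamma_R^\vee=\bG^\vee/q\bG^\vee$, with $t$ acting as $\Pi$. The pairing between these two modules is $(x,q^{-1}y)$.

For $\CG\in\Gr(R)$, let $L\subset\bG$ be the inverse image of $\CG^\perp$. Define
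\[ T=L^\vee/L,\qquad B=\bG/L, \]
and let $u$ be multiplication by $t$ on $T$. The pairing on $T$ is perfect, and $B$ is an isotropic subbundle of rank $s$ with $B^\perp=\bG^\vee/L$. We have
\begin{equation}\label{condB}
u|_B=-\pi,\qquad uB^\perp\subset B.
\end{equation}

\begin{prop}\label{prop-A}
Over $\Gr$, the model classifies isotropic subbundles $A\subset T$ of rank $s$ such that
\begin{equation}\label{condA}
u|_A=\pi,\qquad uA^\perp\subset A.
\end{equation}
\end{prop}
\begin{proof}
Let $\bF\subset\bG$ be the inverse image of $\CF_\Gamma$. The inverse image of $\CF_\Gamma^\perp$ in $\bG^\vee$ is $q\bF^\vee$. After dualizing S1, the conditions defining the model become
\[ (t-\pi)L\subset\bF\subset L,\qquad \bF\subset q\bF^\vee\subset t^{-1}\bF. \]
Put $\bG'=(t-\pi)^{-1}\bF$, so that $\bG'^\vee=(t+\pi)\bF^\vee$. The conditions now read
\[ (t-\pi)\bG'\subset L\subset\bG'\subset\bG'^\vee\subset t^{-1}\bG', \]
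with $\bG'/L$ of rank $s$. This is \eqref{condA} for $A=\bG'/L$.
\end{proof}

When $\pi$ is invertible, \eqref{condB} splits $T$ into eigenbundles for $-\pi,0,\pi$, and the last one is the unique solution of \eqref{condA}. So the generic fiber of the model is $\Gr_F$.

Let $\St\to\Gr$ be the bundle of frames of $\CG$. Its points are the $n\times s$ matrices $g=\binom{g_1}{g_0}$ of rank $s$, with $\CG$ spanned by the columns of $(t+\pi)H^{-1}g$. Then $L=\{x\in\bG\mid g^\tp x(-\pi)=0\}$, and $x\mapsto g^\tp x(-\pi)$ identifies $B$ with $R^s$. Let $W$ and $B^*$ be the submodules of $T$ spanned by the columns of $\binom{t^{-1}I}{0}$ and of $\xi=(t-\pi)^{-1}H^{-1}g$.

\begin{lemma}\label{lem-matrix}
We have $T=B\oplus W\oplus B^*$. The summands $B$ and $B^*$ are isotropic, their bases are dual, and both are orthogonal to $W$. The Gram matrix of $W$ is $-H_1$, and
\[ u=\begin{pmatrix}-\pi&g_1^\tp&g_0^\tp H_0^{-1}g_0\\0&0&H_1^{-1}g_1\\0&0&\pi\end{pmatrix}. \]
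\end{lemma}
\begin{proof}
The pairing $(x,\xi)$ is the coefficient of $t^{-1}$ in $x(-t)^\tp g/(t-\pi)$. It equals $x(-\pi)^\tp g$ for $x\in\bG$. It vanishes if $x$ involves only negative powers of $t$, as the generators of $W$ and $B^*$ do. The generators of $W$ form a basis of $\bG^\vee/\bG$, with Gram matrix $-H_1$. The matrix of $u$ follows from $t\xi=\pi\xi+H^{-1}g$.
\end{proof}

\subsection{Linear relations}
Let $\CK\subset(\wedge^n\Lambda_\CO)^*\otimes\CO_\Gr$ be the subsheaf of linear forms that kill $\det\CF$ on the generic fiber $\Gr_F$. It is the kernel of a map of quasi-coherent sheaves, so it is coherent and commutes with flat base change.

\begin{lemma}\label{lem-linear}\leavevmode
\begin{enumerate}
\item On $\RM^\spin$, the sheaf $\CK$ kills $\det\CF$.
\item In case \textup{(O)} or \textup{(S)}, let $Y\to\Gr$ be flat. Let $\lambda\colon\wedge^sT_Y\to\CO_Y$ be a linear form that kills $\det A$ on the generic fiber. Then $\lambda$ kills $\det A$ at every point of the model over $Y$, with values in any ring, at which $\CK$ kills $\det\CF$.
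\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $i\gg0$, the sheaf $\CK(i)$ is globally generated and $(\wedge^s\Lambda_\CO^*)^{\otimes i}\to H^0(\Gr,\CO(i))$ is surjective. So $\CK(i)$ is generated by linear forms on $\mathsf L_i$ that vanish on $\mathsf W_i$.

(2) Both $T$ and $(t-\pi)^{-1}L/L$ are subbundles of $(t-\pi)^{-1}L^\vee/L$ containing $A$. Locally on $Y$, extend $\lambda$ to the $s$-th exterior power of this larger bundle, and restrict it to that of $(t-\pi)^{-1}L/L$. Multiplication by $t-\pi$ identifies $A\subset(t-\pi)^{-1}L/L$ with $\CF_\Gamma/\mathcal L_0\subset\mathcal L_1/\mathcal L_0$, where $\mathcal L_0=(t-\pi)L/q\bG$ and $\mathcal L_1=L/q\bG$. Now $\det\mathcal L_0\otimes\wedge^s(\mathcal L_1/\mathcal L_0)$ is a subbundle of $\wedge^n\Gamma_R$, in which $\det\mathcal L_0\otimes\det A=\det\CF_\Gamma$. Extending once more, we replace $\lambda$ by a linear form in the Pl\"ucker coordinates of $\CF_\Gamma$. The Pl\"ucker coordinates of $\CF$ and $\CF^\perp$ differ by a constant linear isomorphism. Thus $\lambda$ has become a section of $\CK_Y$.
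\end{proof}

\subsection{The deformed Steinberg variety}
From here to the end of \S\ref{subsec-N1} we are in case (O). We extend scalars to the completed maximal unramified extension of $\CO$ and keep the same notation. Thus $k$ is algebraically closed. The assertions to be proved are unaffected by this extension.

Fix a quadratic $\CO$-module $T=B\oplus W\oplus B^*$ as in Lemma \ref{lem-matrix}. Let $P\subset\mathrm O(T)$ be the stabilizer of $B$, and let $U$ be its unipotent radical.

\begin{defn}
Let $\CY=\CY_{s,N}$ be the scheme of $u\in\mathfrak{so}(T)$ satisfying \eqref{condB}. Let $\CZ=\CZ_{s,N}$ be the scheme of pairs $(u,A)$, where $u\in\CY$ and $A$ is an isotropic subbundle of rank $s$ satisfying \eqref{condA}. Let $\CZ^\lin\subset\CZ$ be the closed subscheme on which $\det A$ is killed by all local sections of $(\wedge^sT)^*\otimes\CO_\CY$ that kill it on the generic fiber.
\end{defn}

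We have $\CZ_F=\CY_F$ and $\CZ^\fl\subset\CZ^\lin$. The scheme $\CY$ is an affine space with coordinates $(Z,\omega)$. Here $Z\colon B^*\to W$ is the $W$-component of $u|_{B^*}$, and $\omega$ is the alternating form $\omega(v,v')=(uv,v')$ on $B^*$.

Define $\rho\colon X=\St\times U\to\CY$ by conjugating the matrix of Lemma \ref{lem-matrix} by an element of $U$. Proposition \ref{prop-A} gives
\begin{equation}\label{equiv}
\RM\times_\Gr X\simeq\CZ\times_\CY X.
\end{equation}

\begin{prop}\label{prop-smooth}
The morphism $\rho$ is smooth. A point $u\in\CY(k)$ lies in its image if and only if $\dim\ker u\leq n$, and then $\rho^{-1}(u)$ is irreducible. Under \eqref{equiv}, the inverse images of $\RM^\fl$ and $\CZ^\fl$ agree, and that of $\RM^\spin$ is contained in that of $\CZ^\lin$.
\end{prop}
\begin{proof}
The group $U_F$ acts simply transitively on $\CY_F$, which is the variety of isotropic complements to $B^\perp$. So it suffices to check smoothness on the special fiber. There $U$ fixes $Z=H_1^{-1}g_1$ and adds $g_1^\tp z-z^\tp g_1$ to the upper right block of $u$, where $z$ is an arbitrary $N\times s$ matrix. Varying also $g_0$ to first order changes this block by $g^\tp z'-z'^\tp g$, where $z'$ is an arbitrary $n\times s$ matrix. As $g$ has rank $s$, every alternating matrix has this form. Varying $g_1$ changes $Z$ arbitrarily. Hence $d\rho$ is surjective.

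The $U$-orbit of $(Z,\omega)\in\CY(k)$ is determined by $Z$ and $\omega|_{\ker Z}$, and its stabilizer is connected. So a point of the fiber is given by a map $g_0\colon k^s\to k^{2\ell}$ that embeds $(\ker Z,\omega)$ isometrically in a symplectic space, and by an element of a coset of that stabilizer. By Witt's theorem, such embeddings form at most one orbit under $\mathrm{Sp}_{2\ell}$. The fiber is therefore empty or irreducible. It is non-empty exactly when $\dim\ker Z+\dim\rad(\omega|_{\ker Z})\leq2\ell$. The block form of $u$ gives
\[ \dim\ker u=N+\dim\ker Z+\dim\rad(\omega|_{\ker Z}), \]
which proves the description of the image. The last assertion follows from the flatness of $\rho$ and Lemma \ref{lem-linear}.
\end{proof}

\begin{lemma}\label{lem-translate}
Let $(\CG,\CF)\in\RM(k)$ correspond to $(u,A)$, and put $D=A\cap B$. Then $\dim\Pi\CF=s-\dim D$. Moreover, $\CF[\Pi]=\CG+\iota'(\CF^\perp[\Pi])$ if and only if $\ker u\cap D^\perp=A+B$.
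\end{lemma}
\begin{proof}
Here $q=t^2$. The inverse images of $\CF$ and $\CG$ in $\bG^\vee$ are $t\bG'^\vee$ and $t^2L^\vee$, and the inverse image of $\CF^\perp$ in $\bG$ is $t\bG'$. Hence $\Pi\CF\simeq(\bG'^\vee+\bG^\vee)/\bG^\vee=D^\perp/B^\perp$. The first equality in the last assertion says that
\[ t(\bG^\vee\cap\bG'^\vee)=t^2L^\vee+t(\bG\cap\bG'), \]
that is, $A^\perp\cap B^\perp=\im u+D$. Now take orthogonal complements.
\end{proof}

\section{Topological flatness of spin splitting models}\label{sec-top}
\subsection{Strata and blocks}
Let $\fg=\mathfrak{so}(T_k)$, and let $\OGr$ be the variety of isotropic $s$-planes in $T_k$. For $A\in\OGr$, let $\fp_A\subset\fg$ be its stabilizer. The orthogonal complement of $\fp_A$ for the trace form is $\fn_A=A\wedge A^\perp$. Thus
\[ \CZ(k)=\{(u,A)\mid u\in\fn_A\cap\fn_B\}. \]
Put $D=A\cap B$ and $K=A^\perp\cap B^\perp$, and set
\[ d=\dim D,\qquad c=\dim(A\cap B^\perp)-d,\qquad e=s-d-c. \]
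Then $2c\leq N$, and $\nu=\nu(c,e)$ equals $d-(N-2c)$.

Choose a basis $(\delta_i)$ of $D$. Extend it by $a_1,\dots,a_c$ to a basis of $A\cap B^\perp$, and by $b_1,\dots,b_c$ to a basis of $B\cap A^\perp$. These vectors span the radical of $K$. Choose an orthonormal basis $w_1,\dots,w_{N-2c}$ of a complement $W_0$ to this radical in $K$. Any such choice extends to a basis of $T_k$ by vectors $\delta_i^*,a_i^*,b_i^*$ and $a'_1,b'_1,\dots,a'_e,b'_e$, in such a way that
\[ A=\pair{\delta_i,a_i,a_i'},\qquad B=\pair{\delta_i,b_i,b_i'}, \]
and the only non-zero pairings are $(x,x^*)=(a_i',b_i')=(w_j,w_j)=1$. Indeed, complements to $A\cap B^\perp$ in $A$ and to $B\cap A^\perp$ in $B$ are in duality, and the radical of $K$ is Lagrangian in the orthogonal complement of $\pair{a_i',b_i',w_j}$. In this basis,
\begin{equation}\label{conormal}
\fn_A\cap\fn_B=(D\wedge K)\oplus(\pair{a_i}\wedge\pair{b_i}).
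\end{equation}

It follows that the $A$ of type $(c,e)$ form one $P$-orbit, which is non-empty whenever $2c\leq N$ and $c+e\leq s$. If $N=0$, then $P$ is connected. If $2c<N$, a reflection in $W_0$ stabilizes $A$ and $B$, so the orbit is again connected. If $2c=N>0$, it has two connected components, according to the family of the Lagrangian image of $A\cap B^\perp$ in $B^\perp/B$.

The stratum $\CZ_{c,e}\subset\CZ_k$ above this orbit is its conormal bundle, since $\fn_A\cap\fn_B=(\fp_A+\fp_B)^\perp$. So all strata have dimension $d_0=\dim\OGr=\dim\CY_k$. The closures of their connected components are the irreducible components of $\CZ_k$.

The smooth group $P$ preserves $\CZ^\fl$ and $\CZ^\lin$. We may therefore regard points of $\CZ(k)$ as quadruples $(T_k,B,A,u)$ up to isometry. Orthogonal sum defines morphisms
\[ \CZ_{s_1,N_1}\times_\CO\CZ_{s_2,N_2}\to\CZ_{s_1+s_2,N_1+N_2}. \]
A product of flat schemes is flat, so \emph{a sum of liftable points is liftable}. We use the following blocks.
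\[
\begin{array}{c|l|l|l|l}
&\text{basis of }T_k&B&A&u\\\hline
\mathrm{0}&w&0&0&0\\
\mathrm{I}&a',b'&\pair{b'}&\pair{a'}&0\\
\mathrm{II}&a,b,a^*,b^*&\pair b&\pair a&a\wedge b\\
\mathrm{III}&\delta,w,\delta^*&\pair\delta&\pair\delta&\delta\wedge w\\
\mathrm{IV}&\delta_1,\delta_2,\delta_1^*,\delta_2^*&\pair{\delta_1,\delta_2}&\pair{\delta_1,\delta_2}&2\,\delta_1\wedge\delta_2\\
\mathrm{V}&\delta,\delta^*&\pair\delta&\pair\delta&0\\
\mathrm{VI}&\delta_1,\delta_2,a,b,\delta_1^*,\delta_2^*,a^*,b^*&\pair{\delta_1,\delta_2,b}&\pair{\delta_1,\delta_2,a}&\delta_1\wedge a+\delta_2\wedge b
\end{array}
\]

Call a point a \emph{core} if $e=0$ and $u\in D\wedge K$. For a core we can write
\begin{equation}\label{core}
u=\sum_{i=1}^c\alpha_i\wedge a_i+\sum_{i=1}^c\beta_i\wedge b_i+\sum_{j=1}^{N-2c}\gamma_j\wedge w_j+\eta,
\end{equation}
with $\eta\in\wedge^2D$. We call the $N$ vectors $\alpha_i,\beta_i,\gamma_j\in D$ its \emph{coefficients}.

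\begin{lemma}\label{lem-normal}\leavevmode
\begin{enumerate}
\item Every point is the sum of a core and of blocks \textup{I} and \textup{II}.
\item A core satisfies $\ker u\cap D^\perp=A+B$ if and only if its coefficients are linearly independent. In that case it is a sum of blocks \textup{III--VI}, and the number of blocks \textup{V} is congruent to $d-N$ modulo $2$.
\item A general point of $\CZ_{c,e}$ is the sum of $e$ blocks \textup{I}, $c$ blocks \textup{II}, and
\begin{itemize}
\item $d$ blocks \textup{III} and $-\nu$ blocks \textup{0}, if $\nu\leq0$;
\item $N-2c$ blocks \textup{III}, $\lfloor\nu/2\rfloor$ blocks \textup{IV} and $\nu-2\lfloor\nu/2\rfloor$ blocks \textup{V}, if $\nu>0$.
\end{itemize}
\end{enumerate}
\end{lemma}
\begin{proof}
We use repeatedly that the $a_i,b_i,w_j$ may be changed by elements of $D$.

(1) We may assume that the second component of $u$ in \eqref{conormal} is $\sum_{i\leq c'}a_i\wedge b_i$. For $i\leq c'$, the terms in $D\wedge a_i$ and $D\wedge b_i$ can be absorbed by changing $b_i$ and $a_i$; this only alters the term in $\wedge^2D$. Then $c'$ blocks II and $e$ blocks I split off, and a core remains.

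(2) For $v\in D^\perp$, we have $uv=\sum(a_i,v)\alpha_i+\sum(b_i,v)\beta_i+\sum(w_j,v)\gamma_j$. The $N$ linear forms appearing here are coordinates on $D^\perp/K^\perp=D^\perp/(A+B)$. This proves the first assertion. Suppose that the coefficients are independent, and let $D'$ be a complement to their span in $D$. By changing the $a_i,b_i,w_j$, we arrange that $\eta\in\wedge^2D'$. Then $c$ blocks VI and $N-2c$ blocks III split off. The normal form of $\eta$ splits the rest into blocks IV and V, and $\dim D'=d-N$.

(3) For general $u$ we have $c'=c$ in (1). The core has $A=B=D$, and its operator is a general element of $D\wedge(D\oplus W_0)$. If $\nu>0$, its coefficients are independent, and in (2) the element $\eta\in\wedge^2D'$ has maximal rank. If $\nu\leq0$, the operator is $\sum_{j\leq d}\delta_j\wedge w'_j+\eta$, where the $w_j'$ are a basis of a non-degenerate subspace of $W_0$. A change of basis of $D$ makes the $w'_j$ orthonormal, and then $\eta$ can be absorbed in them.
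\end{proof}

\begin{prop}\label{prop-good}
If $\nu(c,e)$ is even or negative, every point of $\CZ_{c,e}$ is liftable.
\end{prop}
\begin{proof}
Since $\CZ^\fl$ is closed, Lemma \ref{lem-normal} (3) reduces us to the blocks 0--IV. Block 0 lifts trivially. For the others, keep $B$ and take
\[
\begin{array}{c|l|l}
&\text{basis of }\tilde A&\tilde u\\\hline
\mathrm I&a'&\pi\,a'\wedge b'\\
\mathrm{II}&\tilde a=a+\pi b^*&\tilde a\wedge b\\
\mathrm{III}&\tilde a=\delta+2\pi w-2\pi^2\delta^*&\delta\wedge(w-\pi\delta^*)\\
\mathrm{IV}&\tilde a_1=\delta_1+\pi\delta_2^*,\quad\tilde a_2=\delta_2-\pi\delta_1^*&\tilde a_1\wedge\delta_2-\tilde a_2\wedge\delta_1.
\end{array}
\]
In each case $\tilde A$ is an isotropic subbundle, and $\tilde u$ acts as $\pi$ on $\tilde A$, as $-\pi$ on $B$, and as $0$ on $(\tilde A+B)^\perp$. So \eqref{condB} and \eqref{condA} hold over $F$, and hence over $\CO$.
\end{proof}

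\subsection{The lifting criterion}
\begin{thm}\label{thm-crit}
For $x=(u,A)\in\CZ(k)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $x$ is liftable.
\item[(b)] $x$ lies in $\CZ^\lin$.
\item[(c)] $d\equiv N\pmod2$, or $\ker u\cap D^\perp\neq A+B$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (a) implies (b).

\emph{Proof that \textup{(c)} implies \textup{(a)}.} If $d-N$ is even, so is $\nu$, and Proposition \ref{prop-good} applies. Suppose that $d-N$ is odd. Blocks I and II have $d=0$ and $N$ even, and they satisfy $\ker u\cap D^\perp=A+B$. By Lemma \ref{lem-normal}, we may thus assume that $x$ is a core with linearly dependent coefficients.

For $\tau\in k$, put $A_\tau=D\oplus\pair{a_i+\tau b_i^*}$. Let $u_\tau$ be obtained from \eqref{core} by replacing $b_i$ with $b_i-\tau a_i^*$. The vectors $a_i$, $b_i-\tau a_i^*$, $w_j$ lie in $A_\tau^\perp\cap B^\perp$, so $(u_\tau,A_\tau)$ is a curve in $\CZ_k$ through $x$. For $\tau\neq0$ we have $A_\tau\cap B^\perp=D$. The point $(u_\tau,A_\tau)$ is then the sum of $c$ blocks I and a core with $A=B=D$, which has the same $d$, the same $N$ and dependent coefficients. So we may assume that $A=B$ and $\rk Z<N$.

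If $d<N$, then $\nu<0$ and we are done. Suppose that $d>N$. The points with $A=B$ and $\rk Z\leq N-1$ form an irreducible variety. At a general point of this variety, $\im Z$ is a non-degenerate hyperplane in $W_k$. Such a point is the sum of a block 0 and a point with $\nu=d-(N-1)$, which is even. It is therefore liftable, and so is $x$.

\emph{Proof that \textup{(b)} implies \textup{(c)}.} Suppose that (c) fails. By Lemma \ref{lem-normal}, $x$ is a sum of blocks I--VI, with an odd number of blocks V. Adding the lift of block I defines a morphism $\CZ_{s,N}\to\CZ_{s+1,N}$ over a morphism $\CY_{s,N}\to\CY_{s+1,N}$. Linear relations pull back to linear relations, so it maps $\CZ^\lin_{s,N}$ into $\CZ^\lin_{s+1,N}$. We may therefore assume that the number of blocks I is even.

We choose the decomposition $T_k=B_k\oplus W_k\oplus B_k^*$ block by block. On a pair of blocks I, take $B_k^*=\pair{a_1'+b_2',\,a_2'-b_1'}$; this Lagrangian is transversal to both $A$ and $B$. On the other blocks, let $B_k^*$ be spanned by the duals of the given basis of $B$. Then $W_k$ is spanned by the vectors $a,a^*$ of blocks II and VI and the vectors $w$ of blocks III. Let $I_x$ be the span of these $a^*$, and let $Q_x$ be the radical of $\omega|_{\ker Z}$ at $x$. The table shows the following.
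\begin{itemize}
\item $I_x$ is a complement to $\im Z$ in $W_k$.
\item $Q_x$ is the part of $B_k^*$ lying in blocks I and V. In particular, $\dim Q_x$ is odd.
\item $(I_x\oplus Q_x)\cap A^\perp=0$.
\end{itemize}

Let $R$ be the local ring of $\CY$ at $u$, and let $(Z,\omega)$ now denote the universal point over $R$. Lift $I_x$ to a direct summand $I\subset W_R$. The map $B^*_R\to W_R/I$ induced by $Z$ is surjective. Write $B^*_R=V_1\oplus V_2$, where $V_2$ is its kernel. Lift a complement to $Q_x$ in $V_2\otimes k$ to a direct summand of $V_2$; the form $\omega$ is perfect on it. Its $\omega$-orthogonal complement $Q\subset V_2$ is a direct summand lifting $Q_x$.

The orthogonal complement of $I$ in $W_R$ is dual to $W_R/I\simeq V_1$. So there is a unique linear map $\theta$ from $Q$ to this orthogonal complement such that
\begin{equation}\label{theta}
\omega(v,v')+2(Zv,\theta v')=0\qquad(v\in V_1,\ v'\in Q).
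\end{equation}
The reduction of $\theta$ is zero, because $u$ kills $Q_x$. Hence
\[ E=I\oplus\{v'+\theta v'\mid v'\in Q\} \]
is a direct summand of $T_R$ that lifts $I_x\oplus Q_x$.

Pass to the fraction field of $R$, and let $A_0$ be the $\pi$-eigenspace of the universal operator. It consists of the vectors $\hat v=v+\pi^{-1}Zv+b(v)$ for $v\in B^*$, where $b(v)\in B$ is determined by
\[ 2\pi\,(b(v),v')=\omega(v,v')-\pi^{-1}(Zv,Zv')\qquad(v'\in B^*). \]
Since $Q$ has odd rank, it contains a vector $v'\neq0$ with $\omega(V_2,v')=0$. Put
\[ y=v'+\theta v'+(2\pi)^{-1}Zv'. \]
As $Zv'\in I$, this is a non-zero vector in the span of $E$. For $v\in B^*$, we find
\[ 2\pi\,(\hat v,y)=\omega(v,v')+2(Zv,\theta v'). \]
This vanishes for $v\in V_1$ by \eqref{theta}, and both terms vanish for $v\in V_2$. Thus $y\in A_0^\perp$.

It follows that contraction with $\det E$ kills $\det A_0$. The components of this contraction are $R$-linear forms on $\wedge^sT_R$ that kill $\det A$ on the generic fiber. They do not all kill $\det A$ at $x$, because $I_x\oplus Q_x$ injects into the dual of $A$. Hence $x\notin\CZ^\lin$.
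\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-top}]
The generic fiber satisfies the spin condition, so (a) implies (b). Since $N\equiv n\pmod 2$, Lemma \ref{lem-translate} identifies condition (c) with condition (c) of Theorem \ref{thm-crit}. The other implications follow from that theorem and Proposition \ref{prop-smooth}.
\end{proof}

\subsection{Irreducible components}
\begin{lemma}\label{lem-gensmooth}
The scheme $\CZ_k$ is smooth at a general point $x$ of each stratum. If $x$ is liftable, then $\CZ$ is smooth over $\CO$ at $x$.
\end{lemma}
\begin{proof}
Put $\mathfrak h=\fp_A\cap\fp_B$. We first show that $[\mathfrak h,u]=\fn_A\cap\fn_B$. Let $\mu=\min\{d,N-2c\}$ and $D'=\pair{\delta_j\mid j>\mu}$. By Lemma \ref{lem-normal} (3),
\[ u=\sum_{i\leq c}a_i\wedge b_i+\sum_{j\leq\mu}\delta_j\wedge w_j+\eta, \]
with $\eta\in\wedge^2D'$ of maximal rank. The image of $\mathfrak h$ in $\mathrm{End}(K)$ contains
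\[ \mathfrak{gl}\pair{b_i},\quad\Hom(\pair{a_i,b_i},D),\quad\Hom(W_0,D),\quad\mathfrak{gl}(D),\quad\mathfrak{so}(W_0). \]
Applied to $u$, the first two give $\pair{a_i}\wedge\pair{b_i}$ and $D\wedge\pair{a_i,b_i}$. The third gives $\delta_j\wedge D$ for $j\leq\mu$. The fourth gives $\wedge^2D'$, and $D\wedge w_j$ for $j\leq\mu$. The fifth gives $\delta_j\wedge w_i$ for $j\leq\mu<i$. Together these span \eqref{conormal}.

Let $B$ vary in $\OGr$. We obtain a locally trivial fibration with fiber $\CZ_k$. Its total space is the zero fiber of
\[ T^*\OGr\times T^*\OGr\to\fg,\qquad(u_1,A,u_2,B)\mapsto u_1-u_2. \]
The image of the differential at $x$ is $[\fg,u]+\fn_A+\fn_B$. Its orthogonal complement is the centralizer of $u$ in $\mathfrak h$, which has dimension
\[ \dim\mathfrak h-\dim(\fn_A\cap\fn_B)=\dim\fg-2d_0. \]
So the total space has tangent space of dimension $2d_0$, and $\CZ_k$ is smooth at $x$. If $x$ is liftable, the local ring of $\CZ$ at $x$ has dimension at least $d_0+1$. It is then regular, with $\pi$ as a regular parameter.
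\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-comp}]
(1) By Proposition \ref{prop-smooth}, the components of $\RM_k$ correspond to those components of $\CZ_k$ at whose general point $\dim\ker u\leq n$. They have dimension $rs$, since $\CZ_k$ has pure dimension $\dim\CZ_F$, and they are generically smooth by Lemma \ref{lem-gensmooth}. By Lemma \ref{lem-normal} (3), a general point of $\CZ_{c,e}$ has
\[ \dim\ker u=N+2e+2\max\{0,\lceil\nu/2\rceil\}. \]
This is at most $n$ if and only if $e\leq\ell$ and $2e+\nu\leq2\ell$. The last inequality says that $c+e\leq r$.

(2) If $\nu$ is positive and odd, Lemma \ref{lem-normal} shows that a general point violates Theorem \ref{thm-crit} (c). Otherwise, apply Proposition \ref{prop-good} and Lemma \ref{lem-gensmooth}.

(3) If $\ell=0$, then $\nu=c-r\leq0$ on all components. If $r=0$, then $\nu=2\ell$. If $s\leq\lceil N/2\rceil$, then $\nu\leq0$. In all other cases, take $c=\min\{\lfloor N/2\rfloor,r\}$. Then $\nu(c,0)$ equals $s-\lceil N/2\rceil$ or $2\ell$, so it is positive. If it is even, replace $(c,0)$ by $(c-1,0)$ when $c>0$, and by $(0,1)$ when $c=0$. This gives a component with $\nu$ positive and odd.
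\end{proof}

\section{Flat moduli descriptions}\label{sec-flat}
\subsection{Almost $\pi$-modular case}\label{subsec-N1}
We use the main theorem of \cite{BZZ}: if $N=0$, $n\geq4$ and $s\leq n/2$, then the open and closed subscheme of $\RM_k$ where $\dim\Pi\CF\equiv s\pmod2$ is reduced and Cohen--Macaulay.

\begin{proof}[Proof of Theorem \ref{thm-flat} (2)]
Write $W=\CO w$ with $(w,w)=1$. Let $\hat T=T\perp\CO w_0$ with $(w_0,w_0)=-1$, and let $\hat B=B\oplus\CO(w+w_0)$. Let $\OGr^+$ be the component of the Lagrangian Grassmannian of $\hat T$ that contains the complements to $\hat B$. Let $\hat\CZ\subset\CZ_{s+1,0}$ be the open and closed subscheme where $\hat A\in\OGr^+$, that is, where $\dim(\hat A\cap\hat B)$ is even.

Apply Proposition \ref{prop-smooth} and Lemma \ref{lem-translate} to a lattice with $N=0$ and of rank at least $2s+4$. Then $\rho$ is surjective, and the quoted theorem shows that $\hat\CZ_k$ is reduced and Cohen--Macaulay. By Theorem \ref{thm-crit}, $\hat\CZ$ is topologically flat. It is therefore flat and Cohen--Macaulay. It is normal because its generic fiber is smooth and its special fiber is reduced.

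Every element of $\mathfrak{so}(\hat T)$ is uniquely of the form $\hat u=u+y\wedge w_0$, with $u\in\mathfrak{so}(T)$ and $y\in T$. It acts as $-\pi$ on $\hat B$ if and only if $u$ satisfies \eqref{condB} and $y=(u+\pi)w$. This identifies $\CY_{s+1,0}$ with $\CY_{s,1}$. Moreover, $\hat A\mapsto A=\hat A\cap T$ identifies $\OGr^+$ with the scheme of isotropic subbundles of rank $s$ in $T$. If $\hat u|_{\hat A}=\pi$, then $u|_A=\pi$. The condition $uA^\perp\subset A$ is automatic, since $A^\perp/A$ has rank one. So $\hat\CZ$ is a closed subscheme of $\CZ_{s,1}$ with the same generic fiber, and hence $\hat\CZ=\CZ^\fl_{s,1}$.

The lines $\det\hat A$, for $\hat A\in\OGr^+$, lie in one eigenspace of the Hodge star operator on $\wedge^{s+1}\hat T$; see \cite[\S7.1]{PR09}. This operator interchanges $\wedge^{s+1}T$ and $\wedge^sT\wedge w_0$. So contraction with $w_0$ maps the eigenspace isomorphically onto $\wedge^sT$, and it takes $\det\hat A$ to $\det A$. The condition $\hat u|_{\hat A}=\pi$ says that $\hat u-\pi$ kills all contractions of $\det\hat A$ with elements of $\wedge^s\hat T$. It is thus linear in $\det A$, and $\CZ_{s,1}^\lin=\hat\CZ$. We conclude by Proposition \ref{prop-smooth}.
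\end{proof}

\subsection{Signature $(1,n-1)$}\label{subsec-r1}
We return to the original ring $\CO$. For $(\CG,\CF)\in\RM_\Lambda(r,s)$, put $\CG^\sharp=((\Pi+\pi)^{-1}\CG)^\perp$. This is a subbundle of rank $r$ killed by $\Pi+\pi$. The conditions $(\Pi+\pi)\CF\subset\CG\subset\CF$ are equivalent to $(\Pi-\pi)\CF^\perp\subset\CG^\sharp\subset\CF^\perp$. Hence $\RM_\Lambda(1,n-1)$ is the base change of $\RM^\sharp=\RM_\Lambda^\sharp(n-1,1)$ along the automorphism $\pi\mapsto-\pi$ of $\CO$. This identification respects $\Gr$, $\CF$ and $\CK$. By Lemma \ref{lem-linear} (1), Theorem \ref{thm-flat} (1) follows from the next proposition.

We are in case (S) with $s=1$, and $\Gr=\BP^{n-1}_\CO$. In the notation of Lemma \ref{lem-matrix}, let $b$ be the basis vector of $B$, and put
\[ \sigma=g_0^\tp H_0^{-1}g_0,\qquad z=H_1^{-1}g_1,\qquad v=2t\xi-\sigma b=(\sigma,2z,2\pi)\in T. \]
Rescaling $g$ rescales $v$, so the condition $v\in A$ makes sense over $\Gr$.

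\begin{prop}\label{prop-blowup}
The flat closure of $\RM^\sharp$ is the blow-up of $\Gr$ along the smooth quadric $\{\pi=0,\ g_1=0,\ \sigma=0\}$, and is semi-stable. It is cut out in $\RM^\sharp$ by each of the following conditions: $v\in A$; $\CK$ kills $\det\CF$; condition \textup{S3}.
\end{prop}
\begin{proof}
Since $H_1$ is alternating, $g_1^\tp z=0$, and Lemma \ref{lem-matrix} gives $uv=\pi v$. So $v$ spans $A$ on the generic fiber. The zero locus of $v$ is the stated quadric. It is empty or of codimension $2\ell+2=\rk T$. Hence the subscheme $\{v\in A\}$ of $\BP(T)$ is the blow-up of $\Gr$ along it. This blow-up is flat and semi-stable, because the center is a smooth subvariety of the special fiber. It has the same generic fiber as $\RM^\sharp\subset\BP(T)$, so it is the flat closure.

The sheaf $\CK$ kills $\det\CF$ on the flat closure. Conversely, this condition implies $v\wedge A=0$ by Lemma \ref{lem-linear} (2).

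Assume S3. Represent $b$ by a constant vector with $g^\tp b=1$. Take $\gamma=H^{-1}g$ and $\beta=-(t-\pi)b$. Then $\pair{\beta,\gamma}=1$ and $\pair{\iota'(\gamma),\gamma}=-\sigma$. The vector in S3 is $(t-\pi)(2t\xi-\sigma b)$, so $v\in A$.

It remains to prove S3 on the flat closure. The scheme of pairs $(\gamma,\beta)$ is smooth over it, so we may invert $\pi$. Then $V\otimes R=V_+\oplus V_-$, where $V_\pm$ is isotropic and $\Pi=\pm\pi$ on it. We have $\CF=\CG^\sharp\oplus(V_-\cap(\CG^\sharp)^\perp)$. Write $\gamma=\gamma_++\gamma_-$. Then $\beta\in V_-$, $\pair{\beta,\gamma_+}=1$, and $\gamma_+$ generates $\CG^\sharp$. The vector in S3 equals
\[ 2\pi\bigl(\gamma_+-\gamma_-+\pair{\gamma_-,\gamma_+}\beta\bigr). \]
Its component in $V_-$ is orthogonal to $\gamma_+$, so it lies in $\CF$.
\end{proof}

\subsection{General parahoric case}
Fix a chain \eqref{cycle}. Choose a Witt basis of $V$ in which all its lattices are diagonal, and such that the Gram matrix of $\varphi$ is monomial and invertible over $\CO_{F_0}$. Replacing $\pi$ by $t$ lifts the $\Lambda_j$ to lattices $\bL_1\subset\dots\subset\bL_m$ in one space. To each of them we apply \S\ref{subsec-lattices}, in case (S).

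Let $\BD$ be the scheme of lines $(\CG_j,\CG_j^\sharp)_j$ that are killed by $\Pi-\pi$ and respected by \eqref{cycle}. Each arrow $\epsilon$ of the cycle multiplies one block of coordinates by $\pi$ and fixes the others, and these blocks partition the basis. Choose generators of the $2m$ lines, so that $\epsilon$ acts on them by a scalar $x_\epsilon$. Let $h_\epsilon$ be the $\epsilon$-block of the generator at the source of $\epsilon$. The compatibility conditions say that $\prod x_\epsilon=\pi$ and that
\begin{equation}\label{blocks}
\begin{minipage}{0.82\textwidth}
the $\epsilon$-block of the generator at any lattice is $h_\epsilon$ times the product of the scalars on the path from that lattice to the source of $\epsilon$.
\end{minipage}
\end{equation}
So the torsor of generators is open in $\Spec\CO[x_\epsilon,h_\epsilon]/(\prod x_\epsilon-\pi)$. In particular, $\BD$ is flat and regular of dimension $n$. For a non-empty set $\Sigma$ of arrows, let $\BD_\Sigma$ be the locus where exactly the $x_\epsilon$ with $\epsilon\in\Sigma$ vanish. It is empty or irreducible of dimension $n-|\Sigma|$. We name three kinds of scalars:
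\[ x'\colon\CG_1^\sharp\to\CG_1,\qquad y_j\colon\CG^\sharp_{j+1}\to\CG^\sharp_j,\qquad y_j'\colon\CG_j\to\CG_{j+1}. \]

Let $L_j\subset\bL_j$ and $L_j^\sharp\subset\bL_j^\vee$ be the inverse images of $(\CG_j^\sharp)^\perp$ and $\CG_j^\perp$. Then $L_1\subset\dots\subset L_m\subset L_m^\sharp\subset\dots\subset L_1^\sharp$. Define
\[ T_j=(L_j^\sharp)^\vee/L_j\subset L_j^\vee/L_j. \]
This is a subbundle of rank two. It contains $B_j=\bL_j/L_j$, which is dual to $\CG_j^\sharp$, and $T_j/B_j\simeq\CG_j$. The inclusions of lattices induce maps $\Theta_j\colon T_j\to T_{j+1}$ that preserve the pairings. The map $\Theta_j$ is triangular, with diagonal entries $y_j$ on $B_j$ and $y_j'$ on $T_j/B_j$.

Let $A_j$, $b_j$, $\sigma_j$, $v_j$ be the objects of \S\ref{subsec-r1} for $\Lambda_j$.

\begin{lemma}\label{lem-chain}
On $\RM^\Kra$ we have $A_j\subset T_j$ and $\Theta_jA_j\subset A_{j+1}$. On $\BD$ we have $v_j\in T_j$ and $v_{j+1}=y_j\Theta_jv_j$.
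\end{lemma}
\begin{proof}
Write $A_j=\bG_j'/L_j$, as in the proof of Proposition \ref{prop-A}. The inverse image of $\CF_j^\perp$ is $(t-\pi)\bG_j'^\vee$. Dualizing $(\Pi+\pi)\CF_j\subset\CG_j$ therefore gives $L_j^\sharp\subset\bG_j'^\vee$, that is, $A_j\subset T_j$. The compatibility of $\CF_j$ with $\CF_{j+1}$ gives $\bG_j'\subset\bG'_{j+1}$.

The other two assertions can be checked on $\BD_F=\RM^\Kra_F$, where $v_j$ spans $A_j$. We have $(b_j,v_j)=2\pi$ and $\Theta_jb_j=y_jb_{j+1}$. Hence $v_{j+1}$ and $y_j\Theta_jv_j$ both lie in $A_{j+1}$ and pair to $2\pi$ with $b_{j+1}$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-para}]
Let $X\subset\BP(T_1)\times_\BD\dots\times_\BD\BP(T_m)$ be defined by
\[ v_1\in A_1,\qquad\Theta_jA_j\subset A_{j+1}\quad(1\leq j<m). \]
By Proposition \ref{prop-blowup} and Lemma \ref{lem-chain}, the subfunctor in the theorem is a closed subscheme of $X$. Both have generic fiber $\BD_F$. So it suffices to show that $X$ is a flat local complete intersection. Locally, $X$ is cut out by $m$ equations in a regular scheme of dimension $n+m$. It is thus enough to prove that $\dim X_k\leq n-1$, for then these equations and $\pi$ form a regular sequence.

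We bound the dimension over a stratum $\BD_\Sigma$. Let $\kappa$ be the number of $j$ with $y_jy_j'=0$ on $\BD_\Sigma$, so that $\kappa\leq|\Sigma|$. Choose the lines $A_1,A_2,\dots$ in turn. The line $A_1$ is determined unless $v_1=0$, and $A_{j+1}$ is determined unless $\Theta_jA_j=0$. The latter can happen for at most $\kappa$ values of $j$.

The image of $v_1$ in $T_1/B_1$ is $(2z,2\pi)$. On the special fiber, $z$ gives the coordinates of the image under $\iota'$ of the generator of $\CG_1^\sharp$. So this image of $v_1$ vanishes exactly where $x'=0$. By \eqref{blocks}, $\sigma_1$ is a non-degenerate quadratic form in $h_{\iota'}$, and $h_{\iota'}\neq0$ where $x'=0$. Hence $\{v_1=0\}$ is a proper closed subset of $\BD_\Sigma$. The inverse image of $\BD_\Sigma$ in $X$ therefore has dimension at most $n-|\Sigma|+\kappa$. This suffices if $\kappa<|\Sigma|$.

Suppose that $\kappa=|\Sigma|$. Then $x'\neq0$, and no pair $y_j,y_j'$ vanishes together. Let $j$ be the first index with $y_jy_j'=0$. By Lemma \ref{lem-chain}, $A_j$ is spanned by $v_j$, and $v_j\notin B_j$. It suffices to show that $\Theta_jv_j\neq0$ at a general point of $\BD_\Sigma$, since this lowers the bound by one.

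If $y_j'\neq0$, then $\Theta_jv_j$ is non-zero in $T_{j+1}/B_{j+1}$. Otherwise $y_j\neq0$. The function $\sigma_{j+1}$ is a non-degenerate quadratic form in those blocks of the generator of $\CG_{j+1}^\sharp$ that belong to the path from $\Lambda^\sharp_{j+1}$ to $\Lambda_{j+1}$. The scalars along this path are
\[ y_j,\dots,y_1,\ x',\ y_1',\dots,y_j', \]
and all but the last are non-zero. By \eqref{blocks}, these blocks are unit multiples of the free variables $h_\epsilon$. Hence $\sigma_{j+1}$ does not vanish identically on $\BD_\Sigma$, and neither does $v_{j+1}=y_j\Theta_jv_j$.
\end{proof}

Together with Proposition \ref{prop-blowup}, this completes the solution of Problem \ref{problem}.

\begin{thebibliography}{99}
\bibitem{BH} S. Bijakowski and V. Hernandez, \emph{On the geometry of the Pappas--Rapoport models in the (AR) case}, Pacific J. Math. (2025).
\bibitem{BZZ} S. Bijakowski, I. Zachos and Z. Zhao, \emph{On the geometry of splitting models}, arXiv:2501.05950.
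\bibitem{CG} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.
\bibitem{Go} U. G\"ortz, \emph{On the flatness of models of certain Shimura varieties of PEL-type}, Math. Ann. 321 (2001), 689--727.
\bibitem{HLS} Q. He, Y. Luo and Y. Shi, \emph{Regular models of ramified unitary Shimura varieties at maximal parahoric level}, arXiv:2410.04500.
\bibitem{Ja} R. Jacobowitz, \emph{Hermitian forms over local fields}, Amer. J. Math. 84 (1962), 441--465.
\bibitem{Kr} N. Kr\"amer, \emph{Local models for ramified unitary groups}, Abh. Math. Sem. Univ. Hamburg 73 (2003), 67--80.
\bibitem{Lu} G. Lusztig, \emph{Green polynomials and singularities of unipotent classes}, Adv. Math. 42 (1981), 169--178.
\bibitem{PR05} G. Pappas and M. Rapoport, \emph{Local models in the ramified case. II. Splitting models}, Duke Math. J. 127 (2005), 193--250.
\bibitem{PR09} G. Pappas and M. Rapoport, \emph{Local models in the ramified case. III. Unitary groups}, J. Inst. Math. Jussieu 8 (2009), 507--564.
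\bibitem{PZ} G. Pappas and X. Zhu, \emph{Local models of Shimura varieties and a conjecture of Kottwitz}, Invent. Math. 194 (2013), 147--254.
\bibitem{RZ} M. Rapoport and Th. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies 141, Princeton University Press, 1996.
\bibitem{Ri} T. Richarz, \emph{Local models and Schubert varieties in twisted affine Grassmannians}, Diplomarbeit, Bonn, 2010.
\bibitem{Sm} B. Smithling, \emph{On the moduli description of local models for ramified unitary groups}, Int. Math. Res. Not. (2015), 13493--13532.
\bibitem{Ya} J. Yang, \emph{Topological flatness of orthogonal spin local models}, arXiv:2512.16646.
\bibitem{ZZ1} I. Zachos and Z. Zhao, \emph{Semi-stable and splitting models for unitary Shimura varieties over ramified places. I}, arXiv:2309.16463.
\bibitem{ZZ2} I. Zachos and Z. Zhao, \emph{Semi-stable and splitting models for unitary Shimura varieties over ramified places. II}, arXiv:2405.06163.
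\end{thebibliography}

\end{document}
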